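\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title[Universality of the P-points]{Universality of the P-points under RK and Tukey reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\MAs}{\mathrm{MA}(\sigma\textrm{-centered})}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
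\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\begin{document}

\begin{abstract}
The problem of determining which partial orders occur among the P-points under Rudin-Keisler reducibility goes back to work of Blass from 1973.
There are two evident restrictions: the order has at most $2^{\cc}$ elements, and each element has at most $\cc$ predecessors.
Raghavan and Shelah embedded $\Pset(\omega)/\FIN$ using Martin's axiom for $\sigma$-centered posets.
They asked whether, under this axiom, the two restrictions are the only ones, for both Rudin-Keisler and Tukey reducibility.
We show that they are, and that the weaker hypothesis $\covM = \cc = 2^{<\cc}$ suffices.
In fact the two reducibilities can be prescribed separately: any two quasi-orders ${\leq_1} \subset {\leq_2}$ obeying the restrictions are the Rudin-Keisler order and the Tukey order of a single family of P-points.
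\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
A natural way to measure the complexity of a class of ultrafilters is to fix a notion of reducibility and ask which partial orders can be found inside the class.
This paper does so for the P-points and the following two reducibilities.
\begin{Def}
Let $\U$ and $\VV$ be ultrafilters on countable sets $I$ and $J$ respectively.
We write $\U \leq_{RK} \VV$, and call $\U$ \emph{Rudin-Keisler (RK) reducible} to $\VV$, if some $p: J \to I$ satisfies $p^{-1}(Y) \in \VV$ for all $Y \in \U$.
We write $\U \leq_T \VV$, and call $\U$ \emph{Tukey reducible} to $\VV$, if there is a $\subset$-monotone map $\phi: \VV \to \U$ which is \emph{cofinal}, meaning that every member of $\U$ contains a value of $\phi$.
\end{Def}
The second relation is the usual Tukey order between the directed sets $\langle \U, \supset \rangle$ and $\langle \VV, \supset \rangle$, and it is implied by the first (see \cite{dt}).
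\begin{Def}
An ultrafilter $\U$ is a \emph{P-point} if for every countable $\YY \subset \U$ some $Z \in \U$ satisfies $Z \subset^* Y$ for all $Y \in \YY$.
It is a \emph{$P_{\cc}$-point} if this holds whenever $|\YY| < \cc = 2^{\aleph_0}$.
It is \emph{selective} if each function on its underlying set is constant or one-to-one on a member of $\U$.
\end{Def}
Equivalently, $\U$ is a P-point if each function is constant or finite-to-one on a member of $\U$.
Since $\ZFC$ does not prove that there are any P-points (Shelah, see \cite{PIF}), their order structure has to be studied under an additional axiom.
The customary choice is Martin's axiom for $\sigma$-centered posets, $\MAs$, which is the statement $\p = \cc$ and follows from the Continuum Hypothesis ($\CH$).
With this axiom Blass~\cite{blassrk} found copies of $\omega_1$ and of the real line in the RK order of the P-points.
He asked which ordinals can occur, and the following problem is implicit in his paper.
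\begin{Question}[Blass] \label{q:blass}
Under $\MAs$, which partial orders have a copy in the RK order of the P-points?
\end{Question}
There are only $2^{\cc}$ ultrafilters on $\omega$, and each has at most $\cc$ RK predecessors.
Dobrinen and Todorcevic~\cite{dt} proved that a P-point also has at most $\cc$ Tukey predecessors among the ultrafilters on $\omega$.
Following \cite{rs}, call a quasi-order \emph{locally of size $\cc$} if each element has at most $\cc$ elements below it.

The closest earlier results are due to Raghavan and Shelah~\cite{rs} and to Kuzeljevi\'c and Raghavan~\cite{longchain}, and both concern RK and Tukey reducibility simultaneously.
The first paper embeds $\Pset(\omega)/\FIN$ into the P-points under $\MAs$; under $\CH$ this covers all partial orders of size at most $\cc$.
The second embeds the ordinal $\cc^+$ under $\CH$, and indicates how to do the same under Martin's axiom.
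Later, Raghavan and Verner~\cite{rv} showed under $\CH$ that well-ordered RK chains of rapid P-points of length less than $\cc^+$ can always be continued.
Starosolski~\cite{star} obtained RK copies of the long line and of all ordinals below $\cc^+$ from $\mathfrak{b} = \cc$.
As for width, $\CH$ gives $2^{\cc}$ pairwise Tukey incomparable P-points~\cite{dt}.
The general case was posed as a question in the last section of \cite{rs}, and a positive answer is conjectured in the survey \cite{survey}.
\begin{Question}[Raghavan and Shelah] \label{q:rs}
Under $\MAs$, can every partial order which has size at most $2^{\cc}$ and is locally of size $\cc$ be embedded into the P-points under both RK and Tukey reducibility?
\end{Question}
A related problem is how far the two reducibilities can disagree.
Raghavan and Todorcevic~\cite{rt} used $\CH$ to construct Tukey equivalent P-points $\U <_{RK} \VV$.
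The RK structure inside the Tukey types of certain special P-points was analyzed in \cite{dt1} and \cite{dmt}.
Our theorem answers Question \ref{q:rs} and shows that every conceivable kind of disagreement occurs.
\begin{mth}
Assume $\covM = \cc = 2^{<\cc}$.
Let $X$ be a set of size at most $2^{\cc}$, and let ${\leq_1} \subset {\leq_2}$ be quasi-orders on $X$ that are locally of size $\cc$.
Then there are P-points $\langle \U_x : x \in X \rangle$ such that for all $x, y \in X$:
\begin{enumerate}
\item $\U_y \leq_{RK} \U_x$ if and only if $y \leq_1 x$;
\item $\U_y \leq_T \U_x$ if and only if $y \leq_2 x$.
\end{enumerate}
\end{mth}
Here $\covM$ is the least number of meager sets covering the real line, and $\covM = \cc$ is equivalent to Martin's axiom for countable posets.
Our hypothesis follows from $\p = \cc$ (see \cite{handbook} for these facts).
It is strictly weaker, since it holds together with $\p = \aleph_1 < \cc$ after $\aleph_2$ Cohen reals are added to a model of $\mathrm{GCH}$.
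Taking ${\leq_1} = {\leq_2}$ gives a complete answer to Questions \ref{q:blass} and \ref{q:rs}.
\begin{Cor} \label{cor:blass}
Assume $\MAs$, or only $\covM = \cc = 2^{<\cc}$.
The following are equivalent for any partial order $X$:
\begin{enumerate}
\item $X$ embeds into the P-points under RK reducibility;
\item $X$ embeds into the P-points under Tukey reducibility;
\item a single map embeds $X$ into the P-points under both reducibilities;
\item $|X| \leq 2^{\cc}$ and $X$ is locally of size $\cc$.
\end{enumerate}
\end{Cor}
At the other extreme, one can take $\leq_2$ to be $X \times X$, or $\leq_1$ to be equality.
\begin{Cor}
Under the same hypothesis, every partial order of size at most $\cc$ embeds into the RK order of the P-points of a single Tukey type.
Every partial order as in (4) above embeds into the Tukey order of a family of pairwise RK incomparable P-points.
\end{Cor}
The proof takes place in a saturated ultrapower of the hereditarily finite sets.
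Each $x \in X$ is described by a coherent $\cc$-sequence of hyperfinite objects, which we call patterns.
Independently of $X$, we build one decreasing $\cc$-sequence of hyperfinite creatures whose points are classified by patterns.
The ultrafilter $\U_x$ is generated by the sets of points carrying the patterns of $x$.
A creature can be shrunk so as to meet a requirement for all patterns at once, and this is why $\cc$ steps are enough for $2^{\cc}$ ultrafilters.
Unary operations on the creatures give the RK reductions, and binary operations give the additional Tukey reductions.

Several ideas are borrowed.
From \cite{rs} we take the use of normed creatures carrying finite pieces of the RK maps, the counting argument against Tukey maps, and the localization of such maps, which in turn refines the continuity theorem of \cite{dt}.
The ideas of deciding RK maps gradually, and of exploiting the fact that there are only $\cc$ possible initial segments, occur in \cite{longchain}.
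Structural Ramsey theory was used to build P-points in \cite{dmt}; the Ramsey theorem we need is due to Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn}.
Saturated ultrapowers in the absence of $\CH$ come from Ellentuck and Rucker~\cite{er} and Fremlin and Nyikos~\cite{fn}, and our hypothesis is the one isolated in \cite{fn}.

Our notation is standard.
Filters are proper and contain all cofinite sets.
The symbol $\subset$ allows equality, $A \subset^* B$ says that $A \setminus B$ is finite, and $f''A$ is the image of $A$ under a possibly partial function $f$.
The set of hereditarily finite sets is $H(\omega)$, and ${}^{\alpha}2$ is the set of functions from $\alpha$ to $2$.
An ordinal $\lambda + n$, with $\lambda$ zero or a limit and $n \in \omega$, has the parity of $n$.
Note that $2^{<\cc} = \cc$ implies that $\cc^{<\cc} = \cc$, and hence that $\cc$ is regular.

\section{The construction} \label{sec:main}
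We begin with the finite combinatorics, which needs no special axiom.
Natural numbers will be called \emph{letters}, and members of $\omega^{<\omega}$ \emph{words}.
A word is \emph{even} if all of its letters are even.
Words are ordered lexicographically, each word preceding its proper extensions.
\begin{Def} \label{def:pattern}
For a set of words $\tau$, let $E(\tau)$ be the set of even words in $\tau$.
The \emph{cones} of $\tau$ are the sets $\tau/s = \{t : s^\frown t \in \tau\}$ for $s \in \tau$.
We abbreviate $\tau/\langle i \rangle$ to $\tau/i$.
We call $\tau$ a \emph{pattern} if:
\begin{enumerate}
\item $\tau$ is non-empty, closed under initial segments, and contained in $l^{<\omega}$ for some $l \in \omega$;
\item $\tau$ has finitely many distinct cones;
\item $E(\sigma)$ is finite for every cone $\sigma$ of $\tau$.
\end{enumerate}
Let $T(l,n)$ be the set of patterns $\tau \subset l^{<\omega}$ with at most $n$ cones.
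Put $\tau|k = \tau \cap k^{<\omega}$.
Let $L^1(\tau)$ be the set of letters occurring in members of $E(\tau)$, and $L^2(\tau)$ the set of letters occurring in members of $\tau$.
\end{Def}
The set $T(l,n)$ is closed under taking cones.
Since $(\tau|k)/s = (\tau/s)|k$ for $s \in \tau|k$, the map $\tau \mapsto \tau|k$ sends $T(l,n)$ into $T(k,n)$.

Patterns are regular languages, and we will use their familiar description by automata.
A \emph{diagram} is a finite directed graph, possibly with loops and multiple edges, whose edges are labelled by letters so that distinct edges leaving a vertex have distinct labels and no directed cycle has only even labels.
The words that can be read along walks starting at a given vertex of a diagram form a pattern.
Each cone of this pattern is the set of words read from some vertex, so there are no more cones than vertices.
Conversely, the cones of a pattern form a diagram, with an edge labelled $i$ from $\sigma$ to $\sigma/i$ whenever $\langle i \rangle \in \sigma$, and the set of words read from the vertex $\sigma$ is $\sigma$.
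It follows that $T(l,n)$ is finite.
We identify the countably many patterns with codes for them in $H(\omega)$.

\begin{Def} \label{def:creature}
An \emph{$(l,n)$-creature} is a finite, possibly empty, linearly ordered set $A \in H(\omega)$ equipped with a map $\tp: A \to T(l,n)$, a partial unary operation $f_i$ for each even $i < l$, and a partial binary operation $g_i$ for each odd $i < l$, subject to the following conditions.
\begin{enumerate}
\item $f_i(a)$ is defined if and only if $\langle i \rangle \in \tp(a)$, and then $\tp(f_i(a)) = \tp(a)/i$.
Thus for $s \in E(\tp(a))$ we may define $f_s(a)$ by $f_{\emptyset}(a) = a$ and $f_{s^\frown \langle i \rangle}(a) = f_i(f_s(a))$, and we have $\tp(f_s(a)) = \tp(a)/s$.
\item For each $a$, the map $s \mapsto f_s(a)$ is strictly increasing on $E(\tp(a))$.
Its range is denoted $\cl(a)$.
\item If $g_i(a,b)$ is defined, then $\tp(a) = \tp(b)$, $\langle i \rangle \in \tp(a)$, and $\tp(g_i(a,b)) = \tp(a)/i$.
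\item If $a, b \in \cl(c)$ for some $c$, then no $g_i(a,b)$ is defined.
\end{enumerate}
The numbers $l$ and $n$ are regarded as part of the creature.
We call $\tp(a)$ the \emph{type} of $a$, and put $A_\tau = \{a \in A : \tp(a) = \tau\}$.
\end{Def}
We view a creature as an ordered structure with unary predicates $A_\tau$ and partial operations.
An \emph{embedding} between ordered structures with relations and partial operations is an increasing map $e$ that preserves each relation and its complement, and such that for each operation $G$, $G(e(\bar a))$ is defined exactly when $G(\bar a)$ is, and then equals $e(G(\bar a))$.
The image of an embedding is called a \emph{copy}.
\begin{Def}
Let $A$ be an $(l,n)$-creature.
$\Sigma(A)$ is the set of $(l,n)$-creatures $B \subset A$ for which the inclusion map is an embedding.
For $k \leq l$, $A|k$ is the $(k,n)$-creature obtained from $A$ by replacing each $\tp(a)$ with $\tp(a)|k$ and discarding the operations of index at least $k$.
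We write $\nor(A) \geq m$ if every $(l,n)$-creature with at most $m$ points embeds into $A$.
\end{Def}
The members of $\Sigma(A)$ are just the subsets of $A$ that are closed under the operations.
If $B \in \Sigma(A)$, then $\Sigma(B) \subset \Sigma(A)$ and $B|k \in \Sigma(A|k)$.
\begin{Lemma} \label{lem:amalg}
The following hold for $(l,n)$-creatures.
\begin{enumerate}
\item If $B_0 \in \Sigma(B_1) \cap \Sigma(B_2)$ and $B_1 \cap B_2 = B_0$, then there is a creature $C$ on $B_1 \cup B_2$ with $B_1, B_2 \in \Sigma(C)$.
\item For $\tau \in T(l,n)$, the set $E(\tau)$ is a creature when we put $\tp(s) = \tau/s$, put $f_i(s) = s^\frown \langle i \rangle$ whenever this word is in $\tau$, and leave every $g_i$ empty.
For any creature $A$ and $a \in A_\tau$, the map $s \mapsto f_s(a)$ embeds $E(\tau)$ into $A$.
\item If $\tau \in T(l,n)$, $i$ is odd, and $\langle i \rangle \in \tau$, then some creature has points $a, b$ of type $\tau$ for which $g_i(a,b)$ is defined.
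\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), take the unions of the type maps and of the operations, and any linear order extending the two given orders.
If an operation of $B_2$ is defined at a tuple from $B_1$, then the tuple lies in $B_0$, so the operation has the same value there in $B_1$.
The same holds with $B_1$ and $B_2$ interchanged.
Hence both inclusions are embeddings.
Each instance of a clause of Definition \ref{def:creature} concerns points lying all in $B_1$ or all in $B_2$, so it holds in $C$.

For (2), $E(\tau)$ is a creature because $t \mapsto s^\frown t$ preserves the lexicographic order.
The second assertion follows from clauses (1), (2), and (4) of Definition \ref{def:creature}.

For (3), use (1) with $B_0 = \emptyset$ to form a disjoint union of two copies of $E(\tau)$ and a copy of $E(\tau/i)$.
Let $a, b, c$ be the three copies of the empty word, and add the single value $g_i(a,b) = c$.
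No set of the form $\cl(d)$ contains both $a$ and $b$, so the result is a creature.
\end{proof}
Write $C \to (B)^A_k$ if for every coloring of the embeddings $A \to C$ with $k$ colors there is an embedding $e: B \to C$ such that the maps $e \circ e'$, for embeddings $e': A \to B$, all have the same color.
The next result is the Ramsey theorem for finite models from \cite{hn}.
It is also the special case of \cite[Theorem 1.3]{ehn} for the class of all finite structures whose set-valued functions take values of size at most one.
\begin{Theorem}[Hubi\v{c}ka and Ne\v{s}et\v{r}il] \label{thm:hn}
Fix a finite language of relations and partial operations.
For all finite linearly ordered structures $A$ and $B$ in this language and all $k \geq 1$, there is a finite linearly ordered structure $C$ with $C \to (B)^A_k$.
\end{Theorem}
\begin{Cor} \label{cor:ramsey}
If $A$ and $B$ are $(l,n)$-creatures and $k \geq 1$, then there is an $(l,n)$-creature $C$ with $C \to (B)^A_k$.
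\end{Cor}
\begin{proof}
Let $C^*$ be given by Theorem \ref{thm:hn}.
Let $C$ be the union of all copies of $B$ in $C^*$.
It inherits the order, the predicates, and the operations $f_i$ from $C^*$, while $g_i$ is restricted to those pairs that lie in a common copy of $B$.
Every $c \in C$ lies in a copy of $B$, so it has exactly one type and $\cl(c)$ is contained in that copy.
This gives clauses (1), (2), and (4) of Definition \ref{def:creature}.
Clause (3) holds because of the way $g_i$ was restricted.
Every embedding of $B$ into $C^*$ is an embedding into $C$.

Given a coloring of the embeddings $A \to C$, color an embedding $A \to C^*$ in the same way if it is also an embedding into $C$, and arbitrarily otherwise.
An embedding $B \to C^*$ that works for the new coloring works for the given one.
\end{proof}
The next definition collects the requirements to be met.
Its first clause will give us ultrafilters.
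The other two will rule out unwanted RK and Tukey reductions respectively.
\begin{Def} \label{def:task}
An \emph{$n$-task} is a triple $\langle Y, h, F \rangle \in H(\omega)$ in which $h$ and $F$ are functions and every value of $F$ is a set with at most $n$ elements.
An $(l,n)$-creature $A$ \emph{settles} this task if:
\begin{enumerate}
\item[(S1)] for each $\tau \in T(l,n)$, either $A_\tau \subset Y$ or $A_\tau \cap Y = \emptyset$;
\item[(S2)] if $a, b \in A$ and $h(a) = b$, then $b \in \cl(a)$;
\item[(S3)] for each $\tau \in T(l,n)$, if $t \subset A_\tau$, $t \in \dom(F)$, and $b \in F(t) \cap A$, then $\tp(b)$ is a cone of $\tau$.
\end{enumerate}
\end{Def}
\begin{Lemma} \label{lem:settle}
For every $(l,n)$-creature $B$ there is an $(l,n)$-creature $C$ such that each $n$-task is settled by some copy of $B$ in $C$.
\end{Lemma}
\begin{proof}
Settling a task consists of finitely many demands: (S2), and one instance of (S1) and of (S3) for each $\tau \in T(l,n)$.
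Each demand passes from a creature $A$ to all members of $\Sigma(A)$.
So it is enough to find $C$ for one demand at a time.
Indeed, if $C_0 = B$ and $C_{j+1}$ works for $C_j$ and the $j$th demand, then the last $C_j$ works for $B$ and all the demands.

Consider (S1) for $\tau$.
Take a creature $C \to (B)^{E(\tau)}_2$.
Given a task, color an embedding $E(\tau) \to C$ according to whether it sends the empty word into $Y$.
By Lemma \ref{lem:amalg}(2), the resulting copy of $B$ meets the demand.

Consider (S2).
For each $a \in B$ we have $\cl(a) \in \Sigma(B)$.
Applying Lemma \ref{lem:amalg}(1) once for each $a$, we obtain a creature $B^+$ with $B \in \Sigma(B^+)$ and embeddings $e_a: B \to B^+$ such that $e_a(b) = b$ exactly when $b \in \cl(a)$.
Take a creature $C \to (B^+)^B_k$, where $k = 2^{|B|^2}$.
Given a task, give an embedding $e': B \to C$ the color
\[
\{\langle a,b \rangle \in B^2 : h(e'(a)) \text{ is defined and equals } e'(b)\},
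\]
and let $e: B^+ \to C$ work for this coloring.
Suppose that $a, b \in B$ and $h(e(a)) = e(b)$.
Since $e \restrict B$ and $e \circ e_a$ have the same color,
\[
e(e_a(b)) = h(e(e_a(a))) = h(e(a)) = e(b).
\]
Hence $e_a(b) = b$, and so $b \in \cl(a)$.
Thus $e''B$ meets the demand.

Finally consider (S3) for $\tau$.
Let $B_0$ be the set of points of $B$ whose type is a cone of $\tau$.
Then $B_\tau \subset B_0$, and $B_0 \in \Sigma(B)$ by clauses (1) and (3) of Definition \ref{def:creature}.
Use Lemma \ref{lem:amalg}(1) to form a creature $C$ from $n2^{|B|} + 1$ copies of $B$ glued along $B_0$ and otherwise disjoint.
Given a task, the set $\bigcup \{F(t) : t \subset B_0 \wedge t \in \dom(F)\}$ has at most $n2^{|B|}$ elements.
So it is disjoint from $B' \setminus B_0$ for one of the copies $B'$.
As $B'_\tau \subset B_0$, this copy meets the demand.
\end{proof}
\begin{Cor} \label{cor:norm}
There is a function $R: \omega \to \omega$, with $R(m) > m$ for all $m$, such that the following hold for $(l,n)$-creatures whenever $l \leq n \leq m$.
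\begin{enumerate}
\item There is a creature $B$ with $\nor(B) \geq m$ and $|B| \leq R(m)$.
\item If $\nor(A) \geq R(m)$, then each $n$-task is settled by some $A' \in \Sigma(A)$ with $\nor(A') \geq m$.
\item If $\nor(A) \geq R(m)$ and $\tau \in T(l,n)$, then $A_\tau \neq \emptyset$, and $g_i''(A_\tau \times A_\tau) \neq \emptyset$ for every odd $i$ with $\langle i \rangle \in \tau$.
\end{enumerate}
\end{Cor}
\begin{proof}
Up to isomorphism there are finitely many $(l,n)$-creatures with at most $m$ points.
Let $B$ be their disjoint union, and let $C$ be obtained from $B$ by Lemma \ref{lem:settle}.
The property of $C$ stated there is invariant under isomorphism.
Choose $R(m) > m$ so that, for all $l \leq n \leq m$, it bounds the sizes of $B$, of $C$, and of the finitely many creatures produced in Lemma \ref{lem:amalg}(2) and (3).
\end{proof}
Fix such an $R$, and write $R^r$ for its $r$th iterate.
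\emph{For the rest of this section we assume $\covM = \cc = 2^{<\cc}$.}
The next lemma is essentially known (see \cite{er} and \cite{fn}).
We give the proof because we need saturation and selectivity together.
\begin{Lemma} \label{lem:sat}
There is a selective ultrafilter $\VV$ on $\omega$ with the following property.
Let $\YY$ be a family of fewer than $\cc$ subsets of $\omega \times H(\omega)$ that is closed under finite intersections, and suppose that $\dom(Y) \in \VV$ for all $Y \in \YY$.
Then there is $z: \omega \to H(\omega)$ such that $\dom(z \cap Y) \in \VV$ for all $Y \in \YY$.
If $\p = \cc$, then $\VV$ can be taken to be a $P_{\cc}$-point.
\end{Lemma}
\begin{proof}
Since $\cc^{<\cc} = \cc$, we can list in a $\cc$-sequence all $h \in \omega^\omega$ and all families $\YY$ of fewer than $\cc$ subsets of $\omega \times H(\omega)$ that are closed under finite intersections, with each item appearing cofinally often.
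Starting from the cofinite filter, we build a continuous increasing chain of filters $\F_\alpha$, for $\alpha < \cc$, where $\F_\alpha$ has a base of size at most $|\alpha| + \aleph_0$.

Suppose that item $\alpha$ is a function $h$.
If some fiber of $h$ meets every member of $\F_\alpha$, add that fiber to the filter.
Otherwise $h$ takes infinitely many values on each member of $\F_\alpha$.
Apply Martin's axiom to the countable poset of finite sets on which $h$ is one-to-one.
This gives a set on which $h$ is one-to-one and which meets every member of $\F_\alpha$, and we add that set.

Suppose that item $\alpha$ is a family $\YY$.
Do nothing unless $\dom(Y) \in \F_\alpha$ for all $Y \in \YY$.
In that case consider the countable poset of finite partial functions from $\omega$ to $H(\omega)$.
For $N \in \F_\alpha$ and $Y \in \YY$, the conditions $z_0$ with $N \cap \dom(z_0 \cap Y) \neq \emptyset$ are dense, because $N \cap \dom(Y)$ is infinite.
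So there is $z: \omega \to H(\omega)$ such that each set $\dom(z \cap Y)$ meets every member of $\F_\alpha$.
These sets form a downward directed family, and we add all of them.

If $\p = \cc$, then at the end of each step we also add an infinite set that is almost contained in every member of the current filter.
Let $\VV$ be the union of the chain.
The two-valued functions $h$ ensure that $\VV$ is an ultrafilter.
Any fewer than $\cc$ members of $\VV$ lie in a single $\F_\alpha$, because $\cc$ is regular, and the remaining assertions follow.
\end{proof}
Fix this $\VV$.
Equip $H(\omega)$ with all finitary relations and functions, and let $M$ be its ultrapower by $\VV$.
Then $|M| \leq \cc$.
Elements of $M$ are called \emph{internal}.
All the notions introduced in Definitions \ref{def:pattern}--\ref{def:task} make sense in $M$, and by \L o\'s's theorem the facts proved about them hold there.
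A natural number of $M$ is \emph{infinite} if it exceeds every standard one.

We will use the following property of $M$, which we refer to as \emph{saturation}: every finitely satisfiable set of fewer than $\cc$ formulas, with parameters from $M$ and any number of free variables, is satisfiable in $M$.
For one free variable this is Lemma \ref{lem:sat} combined with \L o\'s's theorem.
It follows that the reduct of $M$ to any language of size less than $\cc$ is $\cc$-saturated, and the general case is obtained as usual by realizing the variables one at a time.

Let $\nu \in M$ be the infinite number represented by the identity function, and fix an infinite even number $\mu$ with $\mu^2 \leq \nu$.
Choose by recursion infinite even numbers $m_\eta$, for $\eta < \cc$, so that
\[
m_\zeta^2 \leq m_\eta \text{ for all } \zeta < \eta, \qquad m_\eta^r < \mu \text{ for all } r \in \omega.
\]
This is possible by saturation.
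Finitely many of the conditions on $m_0$ are met by a large standard even number, and for $\eta > 0$ finitely many of the conditions on $m_\eta$ are met by $m_\zeta^2$ for some $\zeta < \eta$.
For $\alpha, \xi < \cc$ define
\[
k_\alpha = \mu m_\alpha, \qquad l_\alpha = k_\alpha + \mu, \qquad
i_\xi = \begin{cases} k_{\xi+1} & \text{if $\xi$ is even,} \\ k_{\xi+1} + 1 & \text{if $\xi$ is odd.} \end{cases}
\]
Then $l_\beta \leq k_\alpha$ for $\beta < \alpha$, and $l_\alpha \leq \nu$.
The letters $i_\xi$ are distinct, and $i_\xi$ has the parity of $\xi$.
Moreover $i_\xi \leq k_\alpha + 1$ if $\xi < \alpha$, while $i_\xi \geq l_\alpha$ if $\xi \geq \alpha$.

Now fix $X$, $\leq_1$, and $\leq_2$ as in the Main Theorem.
Since ${\leq_1} \subset {\leq_2}$, we may identify $\leq_1$-equivalent elements and assume that $\leq_1$ is a partial order.
We may also assume that $X \subset {}^{\cc}2$.
For each $\alpha < \cc$ fix an injection $c_\alpha: {}^{\alpha}2 \to \cc$, and put
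\[
j_\alpha(x) = k_\alpha + m_{c_\alpha(x \restrict \alpha)}.
\]
This is an even letter strictly between $k_\alpha + 1$ and $l_\alpha$, and $j_\alpha(x) = j_\alpha(y)$ if and only if $x \restrict \alpha = y \restrict \alpha$.
As both orders are locally of size $\cc$, there are partial functions $d_\xi$ from $X$ to $X$, for $\xi < \cc$, such that for every $x \in X$,
\[
\{d_\xi(x) : \xi \text{ is even}\} = \{y : y <_1 x\}, \qquad
\{d_\xi(x) : \xi \text{ is odd}\} = \{y : y \leq_2 x\}.
\]
Let $D^1_\alpha(x)$ be the closure of $\{x\}$ under the $d_\xi$ with $\xi < \alpha$ even, and let $D^2_\alpha(x)$ be its closure under all $d_\xi$ with $\xi < \alpha$.
For $\epsilon \in \{1,2\}$ and $\alpha < \cc$, the set $D^\epsilon_\alpha(x)$ has size less than $\cc$ and is contained in $\{y : y \leq_\epsilon x\}$.
These sets increase continuously with $\alpha$.

The next lemma is the heart of the proof.
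It represents all of $X$ by internal patterns, with the cone at the letter $i_\xi$ playing the role of $d_\xi$.
The letter $j_\alpha(x)$ serves as a name for $x$, and clause (5) says that names do not turn up where they should not.
\begin{Lemma} \label{lem:rep}
There are internal patterns $\tau_\alpha(x)$, for $\alpha < \cc$ and $x \in X$, such that:
\begin{enumerate}
\item $\tau_\alpha(x) \in T(k_\alpha + m_\eta, m_\eta)$ for some $\eta < \cc$ depending on $\alpha$ and $x$; in particular $\tau_\alpha(x) \in T(l_\alpha, \nu)$;
\item if $\beta < \alpha$, then $\tau_\alpha(x)|l_\beta = \tau_\beta(x)$;
\item if $\xi < \alpha$ and $d_\xi(x) = y$, then $\langle i_\xi \rangle \in \tau_\alpha(x)$ and $\tau_\alpha(x)/i_\xi = \tau_\alpha(y)$;
\item $\langle j_\alpha(x) \rangle \in \tau_\alpha(x)$;
\item if $\epsilon \in \{1,2\}$, $\zeta < \cc$, and $k_\alpha + m_\zeta \notin j_\alpha''D^\epsilon_\alpha(x)$, then $k_\alpha + m_\zeta \notin L^\epsilon(\tau_\alpha(x))$.
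\end{enumerate}
\end{Lemma}
\begin{proof}
We proceed by recursion on $\alpha$.
Suppose that $\tau_\beta$ has been defined on all of $X$ for every $\beta < \alpha$.
Consider the assignments $\langle \tau_\alpha(x) : x \in Z \rangle$ such that $Z \subset X$ is closed under $d_\xi$ for all $\xi < \alpha$, and (1)--(5) hold for all $x \in Z$.
The empty assignment is one of these, and so is the union of any chain of them.
Take a maximal one, and suppose for a contradiction that there is $x^* \in X \setminus Z$.
Put $D = D^2_\alpha(x^*)$.
We will extend the assignment to $Z \cup D$.

Since $|D| < \cc$ and $\cc$ is regular, there is a single $\eta < \cc$ that witnesses (1) for all $\tau_\beta(x)$ with $\beta < \alpha$ and $x \in D$, and for all $\tau_\alpha(y)$ with $y \in D \cap Z$.
We may also assume that $\eta > c_\alpha(x \restrict \alpha)$ for all $x \in D$.
Put $m = m_\eta$.

For each $x \in D \setminus Z$ introduce a variable $v_x$ standing for $\tau_\alpha(x)$.
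The patterns that are already defined serve as parameters.
Let $\Gamma$ contain, for each $x \in D \setminus Z$, the following formulas:
\begin{itemize}
\item $v_x \in T(k_\alpha + m, m^2)$;
\item the conclusions of all instances of (2), (3), and (4) for $x$;
\item $k_\alpha + m_\zeta \notin L^\epsilon(v_x)$, whenever $\zeta < \eta$ and $k_\alpha + m_\zeta \notin j_\alpha''D^\epsilon_\alpha(x)$.
\end{itemize}
Then $|\Gamma| < \cc$.
A solution of $\Gamma$ satisfies (1) with witness $\eta + 1$.
It also satisfies (5) for $\zeta \geq \eta$, because it uses only letters below $k_\alpha + m$.
So a solution gives the desired extension, and by saturation it remains to prove the following.
\begin{Claim}
Every finite $\Gamma_0 \subset \Gamma$ is satisfiable in $M$.
\end{Claim}
\begin{proof}
Let $S \subset D \setminus Z$ be the finite set of those $x$ for which $v_x$ occurs in $\Gamma_0$.
Let $\Xi \subset \alpha$ be the finite set of those $\xi$ for which an instance of (3) occurs in $\Gamma_0$.
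If $\alpha > 0$, choose $\beta < \alpha$ at least as large as every ordinal for which an instance of (2) occurs in $\Gamma_0$, and put $\sigma_x = \tau_\beta(x)$ for $x \in S$.
If $\alpha = 0$, let each $\sigma_x$ be the trivial pattern $\{\emptyset\}$.
In both cases all letters of $\sigma_x$ are below $k_\alpha$.

We define a labelled graph $G$ in $M$.
It has a \emph{new} vertex $[x]$ for each $x \in S$.
Its \emph{old} vertices are the following patterns: $\{\emptyset\}$, the cones of $\sigma_x$ for $x \in S$, and the cones of $\tau_\alpha(y)$ for those $y \in Z$ that have the form $d_\xi(x)$ with $\xi \in \Xi$ and $x \in S$.
An old vertex $\sigma$ has an edge labelled $i$ to $\sigma/i$ whenever $\langle i \rangle \in \sigma$.
A new vertex $[x]$ has the following edges:
\begin{enumerate}
\item[(a)] for each $\xi \in \Xi$ such that $y = d_\xi(x)$ is defined and belongs to $S \cup Z$, an edge labelled $i_\xi$, which leads to $[y]$ if $y \in S$ and to $\tau_\alpha(y)$ if $y \in Z$;
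\item[(b)] an edge labelled $j_\alpha(x)$ to $\{\emptyset\}$;
\item[(c)] for each $i$ such that $\langle i \rangle \in \sigma_x$ and $i$ was not used at $[x]$ in (a), an edge labelled $i$ to $\sigma_x/i$.
\end{enumerate}
As $S$ and $\Xi$ are genuinely finite, $G$ is defined from finitely many parameters, so it is internal.
Distinct edges leaving a vertex have distinct labels.
No edge leads from an old vertex to a new one.
There is no cycle with only even labels among the old vertices, since they are patterns.
There is none among the new vertices, since an edge from $[x]$ to $[y]$ with an even label implies $y <_1 x$.
Thus $G$ is a diagram in $M$.
All of its labels are below $k_\alpha + m$.
Since $m$ is infinite, the number of its vertices is at most
\[
|S| + 1 + (|S| + |S||\Xi|)m \leq m^2.
\]
For $x \in S$, let $v_x$ be the pattern read from $[x]$.
Then $v_x \in T(k_\alpha + m, m^2)$.
The instances of (3) in $\Gamma_0$ hold by (a), and (4) holds by (b).

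To check (2), suppose that $\alpha > 0$.
For a vertex $u$, put $\bar u = \tau_\beta(x)$ if $u = [x]$, and $\bar u = u|l_\beta$ if $u$ is old.
We verify that for $i < l_\beta$, an edge labelled $i$ leaves $u$ if and only if $\langle i \rangle \in \bar u$, and that its endpoint $w$ then satisfies $\bar w = \bar u/i$.
This is clear for old $u$, so let $u = [x]$.
If $\langle i \rangle \in \bar u = \sigma_x$, then (a) or (c) provides an edge labelled $i$.
Edges of kind (c) are as required, and the edge of kind (b) has a label above $l_\beta$.
If an edge of kind (a) has label $i_\xi < l_\beta$, then $\xi < \beta$.
By (3) at stage $\beta$ we get $\langle i_\xi \rangle \in \bar u$ and $\bar u/i_\xi = \tau_\beta(y)$, where $y = d_\xi(x)$.
Now $\tau_\beta(y) = \bar w$, by definition if $y \in S$, and by (2) for $\tau_\alpha(y)$ if $y \in Z$.
This completes the verification.
Induction on length, carried out in $M$, now shows that a word with letters below $l_\beta$ can be read from $u$ if and only if it belongs to $\bar u$.
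Hence $v_x|l_\beta = \tau_\beta(x)$.
For $\gamma < \beta$ it follows that $v_x|l_\gamma = \tau_\beta(x)|l_\gamma = \tau_\gamma(x)$.

To check (5), suppose that $j = k_\alpha + m_\zeta$ belongs to $L^\epsilon(v_x)$.
Take a walk from $[x]$ whose last edge is labelled $j$, and all of whose labels are even if $\epsilon = 1$.
Every new vertex on the walk has the form $[x']$ with $x' \in D^\epsilon_\alpha(x)$.
Edges of kind (a) have labels at most $k_\alpha + 1 < j$, so the walk must at some point pass from such a vertex $[x']$ to an old vertex.
It cannot do so by an edge of kind (c), for then that label and all later ones would be below $k_\alpha$.
If it uses the edge of kind (b), then it ends there and $j = j_\alpha(x')$.
If it uses an edge of kind (a), then it arrives at $\tau_\alpha(y)$ for some $y \in Z \cap D^\epsilon_\alpha(x)$, and $j \in L^\epsilon(\tau_\alpha(y))$.
By (5) for $y$ we then have $j \in j_\alpha''D^\epsilon_\alpha(y)$.
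In either case $j \in j_\alpha''D^\epsilon_\alpha(x)$, as required.
\end{proof}
So the assignment extends to $Z \cup D$, contrary to its maximality.
Therefore $Z = X$, and the recursion continues.
\end{proof}
Fix patterns as in Lemma \ref{lem:rep}.
At a given stage many elements of $X$ may share a pattern, but every failure of $y \leq_\epsilon x$ is visible unboundedly often.
\begin{Lemma} \label{lem:separate}
Let $x, y \in X$.
\begin{enumerate}
\item If $y \not\leq_1 x$, then for unboundedly many $\alpha < \cc$ there is no $s \in E(\tau_\alpha(x))$ with $\tau_\alpha(y) = \tau_\alpha(x)/s$.
\item If $y \not\leq_2 x$, then for unboundedly many $\alpha < \cc$, $\tau_\alpha(y)$ is not a cone of $\tau_\alpha(x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $y \not\leq_\epsilon x$, and let $\alpha_0 < \cc$ be arbitrary.
Given $\alpha_r < \cc$, the set $D^\epsilon_{\alpha_r}(x)$ has size less than $\cc$ and does not contain $y$.
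So there is $\alpha_{r+1}$ with $\alpha_r < \alpha_{r+1} < \cc$ such that $y \restrict \alpha_{r+1} \neq z \restrict \alpha_{r+1}$ for all $z \in D^\epsilon_{\alpha_r}(x)$.
Let $\alpha = \sup_{r \in \omega} \alpha_r < \cc$.
Then $D^\epsilon_\alpha(x) = \bigcup_{r \in \omega} D^\epsilon_{\alpha_r}(x)$, and therefore $j_\alpha(y) \notin j_\alpha''D^\epsilon_\alpha(x)$.
By Lemma \ref{lem:rep}(5), $j_\alpha(y) \notin L^\epsilon(\tau_\alpha(x))$.
But if $\tau_\alpha(y) = \tau_\alpha(x)/s$, then $s^\frown \langle j_\alpha(y) \rangle \in \tau_\alpha(x)$ by Lemma \ref{lem:rep}(4), and this word is even whenever $s$ is.
Both assertions follow.
\end{proof}
Next we build the sequence of creatures.
This step makes no reference to $X$.
\begin{Lemma} \label{lem:tower}
There is a sequence $\langle A^\alpha : \alpha < \cc \rangle$, where $A^\alpha$ is an internal $(l_\alpha, \nu)$-creature, such that:
\begin{enumerate}
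\item $\nor(A^\alpha) \geq R^r(\nu)$ for all $r \in \omega$;
\item $A^\alpha|l_\beta \in \Sigma(A^\beta)$ for all $\beta < \alpha$;
\item each internal $\nu$-task is settled by $A^\alpha$ for all sufficiently large $\alpha < \cc$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Enumerate the internal $\nu$-tasks as $\langle \mathbf{t}_\xi : \xi < \cc \rangle$.
We choose $A^\alpha$ by recursion so that it satisfies (1) and (2) and settles $\mathbf{t}_\xi$ for all $\xi < \alpha$.
These are fewer than $\cc$ conditions, so by saturation it suffices to meet finitely many of them.
Suppose that the given conditions involve $q$ tasks and instances of (1) up to $r$.
If $\alpha > 0$, let $\beta < \alpha$ be at least as large as every ordinal involved in the given instances of (2).

Apply Corollary \ref{cor:norm}(1) in $M$ to get an $(l_\alpha, \nu)$-creature $B$ with $\nor(B) \geq R^{r+q}(\nu)$ and $|B| \leq R^{r+q+1}(\nu)$.
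If $\alpha > 0$, then $B|l_\beta$ embeds into $A^\beta$ by (1) for $\beta$.
After renaming the points of $B$ we may assume that $B|l_\beta \in \Sigma(A^\beta)$.
Now $q$ applications of Corollary \ref{cor:norm}(2) give $A \in \Sigma(B)$ which settles the $q$ tasks and has $\nor(A) \geq R^r(\nu)$.
Finally, if $\alpha > 0$ and $\gamma \leq \beta$, then $A|l_\gamma \in \Sigma(B|l_\gamma) \subset \Sigma(A^\beta|l_\gamma) \subset \Sigma(A^\gamma)$.
\end{proof}
Fix such a sequence.
For $x \in X$ and $\alpha < \cc$, define the internal set
\[
H_{x,\alpha} = (A^\alpha)_{\tau_\alpha(x)}.
\]
It is non-empty by Corollary \ref{cor:norm}(3).
If $\beta < \alpha$, then $H_{x,\alpha} \subset H_{x,\beta}$ by Lemmas \ref{lem:rep}(2) and \ref{lem:tower}(2).

Let the sequence of finite sets $\langle W_n : n \in \omega \rangle$ represent the underlying set of $A^0$.
Put $\Omega = \{\langle n,a \rangle : n \in \omega \wedge a \in W_n\}$, and let $\pi: \Omega \to \omega$ be the projection to the first coordinate.
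For $Y \subset \Omega$, let $Y_n = \{a : \langle n,a \rangle \in Y\}$, and let $\widehat Y$ be the internal set represented by $\langle Y_n : n \in \omega \rangle$.
The map $Y \mapsto \widehat Y$ is a Boolean homomorphism from $\Pset(\Omega)$ onto the algebra of internal subsets of $A^0$, and it sends finite sets to $\emptyset$.
\begin{Def}
For $x \in X$, let $\U_x = \{Y \subset \Omega : \exists \alpha < \cc \, [H_{x,\alpha} \subset \widehat Y]\}$.
\end{Def}
\begin{Lemma} \label{lem:ppoint}
Each $\U_x$ is a P-point on $\Omega$, and $\pi$ witnesses $\VV \leq_{RK} \U_x$.
If $\VV$ is a $P_{\cc}$-point, then so is $\U_x$.
\end{Lemma}
\begin{proof}
Since the sets $H_{x,\alpha}$ are non-empty and decreasing, $\U_x$ is a filter.
For any $Y \subset \Omega$, some $A^\alpha$ settles the task $\langle \widehat Y, \emptyset, \emptyset \rangle$.
By (S1), either $Y$ or $\Omega \setminus Y$ is in $\U_x$.
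If $N \in \VV$ and $Y = \pi^{-1}(N)$, then $\widehat Y = A^0$, so $Y \in \U_x$.

Let $\YY \subset \U_x$ be countable, or of size less than $\cc$ if $\VV$ is a $P_{\cc}$-point.
There is one $\alpha < \cc$ such that $H_{x,\alpha} \subset \widehat Y$ for all $Y \in \YY$.
Choose $Z \subset \Omega$ with $\widehat Z = H_{x,\alpha}$.
For each $Y \in \YY$ the set $\{n : Z_n \subset Y_n\}$ is in $\VV$, so some $N \in \VV$ is almost contained in all of these sets.
As $\pi$ is finite-to-one, the set $Z \cap \pi^{-1}(N) \in \U_x$ is almost contained in every $Y \in \YY$.
\end{proof}
\begin{Lemma} \label{lem:positive}
If $y \leq_1 x$, then $\U_y \leq_{RK} \U_x$.
If $y \leq_2 x$, then $\U_y \leq_T \U_x$.
\end{Lemma}
\begin{proof}
For the first assertion we may assume that $y = d_\xi(x)$ with $\xi$ even.
Let $f: A^0 \to A^0$ be an internal function extending the operation $f_{i_\xi}$ of $A^{\xi+1}$.
For $\alpha > \xi$, Lemma \ref{lem:tower}(2) shows that $f$ extends the operation $f_{i_\xi}$ of $A^\alpha$.
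So $f''H_{x,\alpha} \subset H_{y,\alpha}$ by Lemma \ref{lem:rep}(3) and Definition \ref{def:creature}(1).
Represent $f$ by functions $p_n: W_n \to W_n$, and define $p(n,a) = \langle n, p_n(a) \rangle$.
Given $Y \in \U_y$, choose $\alpha > \xi$ with $H_{y,\alpha} \subset \widehat Y$, and put $Z = p^{-1}(Y)$.
Then $\widehat Z = f^{-1}(\widehat Y) \supset H_{x,\alpha}$, so $Z \in \U_x$.

For the second assertion, let $y = d_\xi(x)$ with $\xi$ odd, and let $g$ be the operation $g_{i_\xi}$ of $A^{\xi+1}$.
For $\alpha > \xi$, the restriction of $g$ to pairs from $A^\alpha$ is exactly the operation $g_{i_\xi}$ of $A^\alpha$.
By Lemma \ref{lem:rep}(3), Corollary \ref{cor:norm}(3), and Definition \ref{def:creature}(3),
\[
\emptyset \neq g''(H_{x,\alpha} \times H_{x,\alpha}) \subset H_{y,\alpha} \qquad \text{for all } \alpha > \xi. \tag{$*$}
\]
Represent $g$ by partial binary operations $q_n$ on $W_n$.
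For $Y \subset \Omega$, define $\phi(Y) \subset \Omega$ by $\phi(Y)_n = q_n''(Y_n \times Y_n)$.
Then $\phi$ is monotone and $\widehat{\phi(Y)} = g''(\widehat Y \times \widehat Y)$.
If $Y \in \U_x$, then by $(*)$ the set $\widehat{\phi(Y)}$ meets $H_{y,\alpha}$ for all large $\alpha$.
As $\U_y$ is an ultrafilter, $\phi(Y) \in \U_y$.
Given $K \in \U_y$, choose $\alpha > \xi$ with $H_{y,\alpha} \subset \widehat K$, and $Y$ with $\widehat Y = H_{x,\alpha}$.
By $(*)$, $N = \{n : \phi(Y)_n \subset K_n\} \in \VV$.
So $Y \cap \pi^{-1}(N) \in \U_x$ and $\phi(Y \cap \pi^{-1}(N)) \subset K$.
Thus $\phi: \U_x \to \U_y$ is cofinal.
\end{proof}
To see that there are no other reductions, we show that every reduction gives rise to an internal task.
This is where selectivity is used.
Given $\rho: \omega \to \omega$, call $N \subset \omega \setminus \{0\}$ \emph{$\rho$-sparse} if $\rho(m) < n$ whenever $m < n$ are both in $N$.
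A selective ultrafilter contains a homogeneous set for every $2$-coloring of pairs (see \cite{BJ}).
Coloring $m < n$ according to whether $\rho(m) < n$, we see that $\VV$ contains a $\rho$-sparse set.
Part (2) of the next lemma is our version of the localization of Tukey maps in \cite{dt} and \cite{rs}.
\begin{Lemma} \label{lem:local}
Let $x, y \in X$.
\begin{enumerate}
\item If $\U_y \leq_{RK} \U_x$, then there is an internal function $h$ such that for every $\alpha < \cc$, some $a \in H_{x,\alpha} \cap \dom(h)$ has $h(a) \in H_{y,\alpha}$.
\item If $\U_y \leq_T \U_x$, then there is an internal function $F$, whose values have size at most $\nu$, such that for every $\alpha < \cc$, some $t \in \dom(F)$ has $t \subset H_{x,\alpha}$ and $F(t) \cap H_{y,\alpha} \neq \emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), let $p: \Omega \to \Omega$ witness $\U_y \leq_{RK} \U_x$.
Then $\pi \circ p$ witnesses $\VV \leq_{RK} \U_x$, so it is not constant on any member of $\U_x$.
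As $\U_x$ is a P-point, $\pi \circ p$ is finite-to-one on some $Z \in \U_x$.
For each $m$ there are only finitely many $z \in Z$ such that one of $\pi(z)$ and $\pi(p(z))$ equals $m$.
Let $\rho(m)$ bound both numbers for all such $z$.
Take a $\rho$-sparse $N \in \VV$, and put
\[
Z' = \{z \in Z : \pi(z) \in N \wedge \pi(p(z)) \in N\} \in \U_x.
\]
By sparseness, $\pi(p(z)) = \pi(z)$ for all $z \in Z'$.
So there are functions $h_n: Z'_n \to W_n$ with $p(n,a) = \langle n, h_n(a) \rangle$ on $Z'$.
Let $h$ be the internal function that they represent.
Given $\alpha$, choose $Y$ and $K$ with $\widehat Y = H_{x,\alpha}$ and $\widehat K = H_{y,\alpha}$.
The set $Q = Y \cap Z' \cap p^{-1}(K)$ is in $\U_x$.
Hence $\widehat Q \neq \emptyset$, and any $a \in \widehat Q$ is as required.

For (2), let $\phi: \U_x \to \U_y$ be monotone and cofinal.
Write $\Omega_{\leq n}$ for the finite set $\pi^{-1}(\{0, \dotsc, n\})$.
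For $n \in \omega$ and $s \subset \Omega_{\leq n}$, there are sets $Y \in \U_x$ with $Y \cap \Omega_{\leq n} = s$.
Among them choose $Y^{n,s}$ so that the finite set $\psi(n,s) = \phi(Y^{n,s})_n$ has the least possible size.
By monotonicity,
\[
\text{if } Y \in \U_x, \ Y \cap \Omega_{\leq n} = s, \text{ and } Y \subset Y^{n,s}, \text{ then } \phi(Y)_n = \psi(n,s). \tag{$**$}
\]
Let $Z \in \U_x$ be almost contained in every $Y^{n,s}$.
Choose $\rho(n) \geq 2^{|\Omega_{\leq n}|}$ so that $Z \setminus \Omega_{\leq \rho(n)} \subset Y^{n,s}$ for all $s \subset \Omega_{\leq n}$, and take a $\rho$-sparse $N \in \VV$.
For $n \in N$ and $t \subset W_n$, form $F_n(t)$ by picking one point from each non-empty set of the form
\[
\psi(n, u \cup (\{n\} \times t)), \qquad \text{where } u \subset \pi^{-1}(N \cap n).
\]
If $n = \min(N)$, there is only one such $u$.
Otherwise there are at most $\rho(\max(N \cap n)) < n$ of them.
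So $|F_n(t)| \leq n$ in both cases.
Let $F$ be the internal function represented by $\langle F_n : n \in N \rangle$.
It is defined on all internal subsets of $A^0$, and its values have size at most $\nu$.

Given $\alpha$, choose $K$ with $\widehat K = H_{y,\alpha}$.
As $\phi$ is monotone and cofinal, there is $Y \in \U_x$ with $Y \subset Z \cap \pi^{-1}(N)$, $\widehat Y \subset H_{x,\alpha}$, and $\phi(Y) \subset K$.
Fix $n \in N$ and put $s = Y \cap \Omega_{\leq n}$.
By sparseness, $Y \setminus s \subset Z \setminus \Omega_{\leq \rho(n)}$, and so $Y \subset Y^{n,s}$.
By $(**)$, $\psi(n,s) = \phi(Y)_n \subset K_n$.
Moreover $s = u \cup (\{n\} \times Y_n)$ for some $u \subset \pi^{-1}(N \cap n)$.
Hence $F_n(Y_n) \cap K_n \neq \emptyset$ for every $n \in N$ such that $\phi(Y)_n \neq \emptyset$.
The set of these $n$ is in $\VV$, because $\phi(Y) \in \U_y$.
Therefore $t = \widehat Y$ is as required.
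\end{proof}
We can now put the pieces together.
The following statement includes the Main Theorem.
\begin{Theorem} \label{thm:main}
Assume $\covM = \cc = 2^{<\cc}$.
Let $|X| \leq 2^{\cc}$, and let ${\leq_1} \subset {\leq_2}$ be quasi-orders on $X$ that are locally of size $\cc$.
There are ultrafilters $\langle \U_x : x \in X \rangle$ on $\omega$ such that:
\begin{enumerate}
\item each $\U_x$ is a P-point, and is a $P_{\cc}$-point if $\p = \cc$;
\item some selective ultrafilter is RK below every $\U_x$;
\item $\forall x, y \in X \, [\U_y \leq_{RK} \U_x \iff y \leq_1 x]$;
\item $\forall x, y \in X \, [\U_y \leq_T \U_x \iff y \leq_2 x]$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Take the ultrafilters $\U_x$ constructed above, and identify the countably infinite set $\Omega$ with $\omega$.
Lemmas \ref{lem:sat} and \ref{lem:ppoint} give (1) and (2).
Lemma \ref{lem:positive} gives the implications from right to left in (3) and (4).

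Suppose that $\U_y \leq_{RK} \U_x$ and $y \not\leq_1 x$.
Let $h$ be as in Lemma \ref{lem:local}(1).
Choose $\alpha$ as in Lemma \ref{lem:separate}(1) so large that $A^\alpha$ settles $\langle \emptyset, h, \emptyset \rangle$.
There are $a \in H_{x,\alpha}$ and $b \in H_{y,\alpha}$ with $h(a) = b$.
By (S2), $b = f_s(a)$ in $A^\alpha$ for some $s \in E(\tau_\alpha(x))$.
Then $\tau_\alpha(y) = \tp(b) = \tau_\alpha(x)/s$, contrary to the choice of $\alpha$.

Finally, suppose that $\U_y \leq_T \U_x$ and $y \not\leq_2 x$.
Let $F$ be as in Lemma \ref{lem:local}(2), so that $\langle \emptyset, \emptyset, F \rangle$ is an internal $\nu$-task.
Choose $\alpha$ as in Lemma \ref{lem:separate}(2) so large that $A^\alpha$ settles this task.
There are $t \subset H_{x,\alpha}$ in $\dom(F)$ and $b \in F(t) \cap H_{y,\alpha}$.
By (S3), $\tau_\alpha(y) = \tp(b)$ is a cone of $\tau_\alpha(x)$, again contrary to the choice of $\alpha$.
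\end{proof}

\section{Remarks and open questions} \label{sec:questions}
The assumption $\covM = \cc$ was used only in Lemma \ref{lem:sat}.
Under $\CH$ every selective ultrafilter satisfies the conclusion of that lemma, because ultrapowers by non-principal ultrafilters on $\omega$ realize all countable finitely satisfiable sets of formulas.
So under $\CH$ the family in Theorem \ref{thm:main} can be placed RK above any given selective ultrafilter.

Our hypothesis does not follow from $\mathfrak{b} = \cc$, so the Main Theorem does not subsume the results of \cite{star}.
Fremlin and Nyikos~\cite{fn} showed that the hypothesis is necessary for the existence of an ultrafilter on $\omega$ whose ultrapowers of countable structures are $\cc$-saturated.
Weakening it would therefore require a change of method.
\begin{Question}
Does the conclusion of the Main Theorem, or of Corollary \ref{cor:blass}, follow from $\mathfrak{b} = \cc$?
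Does it follow from $\mathfrak{d} = \cc$?
\end{Question}
If the ultrafilters need not be P-points, then the RK part of the problem makes sense without any additional axiom.
Poliakov and Saveliev~\cite{ps} proved in $\ZFC$ that the lattice of finite subsets of $2^{\cc}$ and the lattice of countable subsets of $\omega_1$ embed into the RK order of all ultrafilters on $\omega$.
\begin{Question}
Is it provable in $\ZFC$ that every partial order which has size at most $2^{\cc}$ and is locally of size $\cc$ embeds into the RK order of the ultrafilters on $\omega$?
\end{Question}

\end{document}
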